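# Global solutions of the spatially inhomogeneous Vlasov-Nordström-Fokker-Planck system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Vlasov-Nordström-Fokker-Planck system is a Lorentz invariant model of self-gravitating matter undergoing diffusion. We prove global existence and uniqueness of smooth solutions in three space dimensions, with no smallness or symmetry assumption on the data. We also study the long time behavior of large solutions. For every localized perturbation of a non-vacuum homogeneous solution, and for periodic data which are not expanding on average, the potential tends to $-\infty$ linearly in time and the particles scatter to a non-trivial solution of the massless transport equation. In an isolated system, by contrast, the mass in any bounded range of momenta tends to zero in time average.

## 1. Introduction

The Vlasov-Nordström-Fokker-Planck (VNFP) system of Alcántara and Calogero [1] couples relativistic diffusion to a scalar theory of gravity. Without friction it reads

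$$
\partial_tf+\frac{p\cdot\nabla_xf-e^{2\phi}\nabla_x\phi\cdot\nabla_pf}{\sqrt{e^{2\phi}+|p|^2}}=\sigma e^{2\phi}\,\nabla_p\cdot\Big(\frac{e^{2\phi}I+p\otimes p}{\sqrt{e^{2\phi}+|p|^2}}\nabla_pf\Big),\tag{1.1}
$$

$$
\partial_t^2\phi-\Delta_x\phi=-e^{2\phi}\int_{\mathbb R^3}\frac{f\,dp}{\sqrt{e^{2\phi}+|p|^2}},\qquad t>0,\quad x,p\in\mathbb R^3.\tag{1.2}
$$

Here $f\ge0$ is the particle density, $\phi$ is the gravitational potential and $\sigma>0$ is the diffusion constant. The spacetime metric is $e^{2\phi}$ times the Minkowski metric, and $e^\phi$ acts as the rest mass of the particles.

Large smooth solutions are known to be global for the non-relativistic analogue [3] and for the collisionless system $\sigma=0$ [6]. Recently the same has been announced for the collisionless Vlasov-Maxwell system [16]. Much less is known for (1.1)-(1.2). Alcántara Felix, Calogero and Pankavich [2] solved the spatially homogeneous problem. They found that $\phi\to-\infty$ linearly and that $f$ does not vanish as $t\to\infty$, unlike in the non-relativistic case [8]. Duan, Liu and Yang [11] constructed solutions near equilibrium in the presence of friction and a background source. Chang, Liu and Yang [9] proved global existence and stability for small perturbations, in weighted Sobolev spaces, of the solutions of [2]. To our knowledge, all previous global results for smooth inhomogeneous solutions are perturbative.

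In this paper we solve the Cauchy problem for smooth data of arbitrary size, with no symmetry and no decay in $x$ (Theorem 2.1). We then show that the behavior found in [2] does not depend on homogeneity. It persists under localized perturbations of any size, and for all periodic data whose mean value of $\partial_t\phi$ is not positive. In these cases we identify the limit of both the field and the particles (Theorem 3.1). For isolated systems we prove instead that the matter is heated without bound (Theorem 4.1).

Calogero's proof for $\sigma=0$ bounds the momentum support of $f$. Diffusion destroys the compactness of this support instantly. It also makes the system quasilinear, since the diffusion matrix depends on $\phi$ and degenerates as $\phi\to-\infty$. We keep the field estimates of [6], which combine the Glassey-Strauss representation [12, 7], the energy flux through light cones and a lemma of Pallard [17]. Three further points make the argument work.

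- The Glassey-Strauss kernel comes from an eigenfunction of the hyperbolic Laplacian, so diffusion adds no singular term to the field.
- Pallard's lemma holds along every timelike curve, and hence along the random paths of the Feynman-Kac formula. Stopping these paths when their energy is halved or doubled gives a closed inequality for the *tail* of $f$.
- The resulting bounds are uniform in time as soon as $\phi\le C-\beta t$. A single estimate therefore serves both for existence and for the asymptotics.

Section 2 contains the existence theorem. Sections 3 and 4 treat the long time behavior of cosmological and isolated solutions respectively. Algebraic identities are collected in an appendix.

## 2. Main result

We write $\langle p\rangle=(1+|p|^2)^{1/2}$, $\partial\phi=(\partial_t\phi,\nabla\phi)$, $\Box=\partial_t^2-\Delta_x$, and

$$
m=e^\phi,\quad p^0=\sqrt{m^2+|p|^2},\quad v=\frac p{p^0},\quad F=-\frac{m^2\nabla\phi}{p^0},\quad D=\frac{m^2I+p\otimes p}{p^0},
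$$

$$
\mathcal T=\partial_t+v\cdot\nabla_x+F\cdot\nabla_p,\quad \mathcal Q=\sigma m^2\nabla_p\cdot(D\nabla_p),\quad \rho=\int f\,dp,\quad \mu=\int\frac{m^2f}{p^0}\,dp.
$$

The system becomes $\mathcal Tf=\mathcal Qf$, $\Box\phi=-\mu$. Since $(v,F)$ is divergence free and $\mathcal Q$ is symmetric, every smooth $\chi(t,x,p)$ of polynomial growth satisfies

$$
\partial_t\int f\chi\,dp+\nabla_x\cdot\int vf\chi\,dp=\int f(\mathcal T+\mathcal Q)\chi\,dp.\tag{2.1}
$$

Let $C_b^\infty$ denote the functions which are bounded together with all their derivatives. Data $(f_{\rm in},\phi_{\rm in},\psi_{\rm in})$ for $(f,\phi,\partial_t\phi)$ are *admissible* if $f_{\rm in}\geq0$, $\phi_{\rm in},\psi_{\rm in}\in C_b^\infty(\mathbb R^3)$ and $\langle p\rangle^kf_{\rm in}\in C_b^\infty(\mathbb R^6)$ for all $k$. A solution is *regular* if $\phi$ and all $\langle p\rangle^kf$ belong to $C^\infty_b$ on each compact time interval.

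**Theorem 2.1.** *For all admissible data, the system (1.1)-(1.2) has a unique regular solution on $[0,\infty)$, and $0\le f\le\|f_{\rm in}\|_\infty$. Its restriction to a cone $\{|x-x_0|\le t_0-t\}$ depends only on the data on the base of the cone. Each of its norms on $[0,T]$ is bounded in terms of $T$, $\sigma$ and finitely many norms of the data.*

The proof occupies the following five subsections.

### 2.1. The linear Fokker-Planck equation

Let $\phi\in C_b^\infty([0,T]\times\mathbb R^3)$ be given and set $G=(2\sigma m^2D)^{1/2}$. As in [2] we use a stochastic representation. For fixed $(t,x,p)$, let $(X_r,P_r)$, $0\le r\le t$, solve

$$
dX=-v\,dr,\qquad dP=(-F+3\sigma m^2v)\,dr+G\,dW,\qquad (X_0,P_0)=(x,p),\tag{2.2}
$$

with the coefficients evaluated at $(t-r,X_r,P_r)$.

**Lemma 2.1.** *The unique regular solution of $\mathcal Tf=\mathcal Qf$ with datum $f_{\rm in}$ is*

$$
f(t,x,p)=\mathbb E\,f_{\rm in}(X_t,P_t).\tag{2.3}
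$$

*Each norm $\|\langle p\rangle^k\partial_{x,p}^\alpha f\|_\infty$ is bounded in terms of $T$, the datum and finitely many norms $\|\nabla^j\phi\|_\infty$. For $\alpha=0$ only $j=0,1$ are needed.*

*Proof.* Pass to the variable $q=\langle p\rangle^{-1/2}p$. By (A.6), $G$ is a symbol of order $1/2$ in $p$, and the drift is a symbol of order $0$. Itô's formula then shows that the equation for $(x,q)$ has coefficients in $C_b^\infty$.

For such equations the following facts are standard [13]. The solution is smooth in the starting point. Its displacement has moments of all orders, controlled by the sup norms of the coefficients. Its derivatives have moments of all orders, controlled by finitely many derivatives of the coefficients. The expectation (2.3) solves the Kolmogorov equation, which by (A.1) is $\mathcal Tf=\mathcal Qf$.

Rapid decay of all derivatives in $q$ is equivalent to the same property in $p$, so the bounds follow. Uniqueness follows by applying Itô's formula to $f(t-r,X_r,P_r)$. ∎

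Let $D_0$ be the matrix $D$ for $\phi=0$. For a function $g$ and a vector field $h$ of $p$, put

$$
|g|_{\mathsf H}^2=\int\langle p\rangle^2g^2dp,\qquad |g|_{\mathsf V}^2=\int\langle p\rangle^2D_0\nabla g\cdot\nabla g\,dp,\qquad |h|_*^2=\int\langle p\rangle^2D_0^{-1}h\cdot h\,dp.
$$

Suppose that $|\phi|+|\nabla\phi|\le A$ and $(\mathcal T-\mathcal Q)g=h_1+\nabla_p\cdot h_2$. Multiply by $2\langle p\rangle^2g$ and integrate in $p$. By (A.7) and $D_0p\cdot p\le\langle p\rangle^3$,

$$
\partial_t|g|_{\mathsf H}^2+\nabla_x\cdot\int v\langle p\rangle^2g^2dp+c|g|_{\mathsf V}^2\le C\big(|g|_{\mathsf H}^2+|h_1|_{\mathsf H}^2+|h_2|_*^2\big),\tag{2.4}
$$

where $c,C>0$ depend on $A$ and $\sigma$. With Sobolev norms taken in $x$ only, define

$$
\mathcal E_n(t)=1+\sup_{s\le t}\|\partial\phi(s)\|_{H^n}^2,\qquad \mathcal F_n(t)=\sup_{s\le t}\|f(s)\|^2_{H^n(\mathsf H)}+\int_0^t\|f\|^2_{H^n(\mathsf V)}ds,\qquad\mathcal F_{-1}=0.
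$$

**Lemma 2.2.** *Assume that on $[0,T]$ we have $|\phi|+|\nabla\phi|\le A$, and that $\phi$ and $f$ vanish for $|x|\ge L$. Then for $n\ge0$,*

$$
\mathcal F_n\le C(1+\mathcal F_{n-1})\,\mathcal E_n,\qquad \|\mu(t)\|_{H^n}^2\le C(\mathcal E_n+\mathcal F_n)(t),
$$

*where $C$ depends only on $n,A,L,T,\sigma$ and $f_{\rm in}$.*

*Proof.* Lemma 2.1 gives $|f|_{\mathsf H}\le C$. Let $\Phi_0=1$, and let $\Phi_j$ be the sum of the products $|\nabla^{j_1}\phi|\cdots|\nabla^{j_l}\phi|$ with $j_i\ge1$ and $\sum j_i=j$. Apply $\partial_x^\alpha$, $|\alpha|=n\geq1$, to

$$
\partial_tf+\nabla_x\cdot(vf)+\nabla_p\cdot(Ff-\sigma m^2D\nabla_pf)=0.
$$

By (A.7), $g=\partial_x^\alpha f$ satisfies (2.4) with

$$
|h_1|_{\mathsf H}+|h_2|_*\le C\sum_{j=1}^{n+1}\Phi_j|\nabla_x^{n+1-j}f|_{\mathsf H}+C\sum_{j=1}^n\Phi_j|\nabla_x^{n-j}f|_{\mathsf V}.\tag{2.5}
$$

We use the Gagliardo-Nirenberg inequality $\|\nabla^iu\|_{2n/i}\le C\|u\|_\infty^{1-i/n}\|u\|_{H^n}^{i/n}$, which also holds for functions with values in a Hilbert space. Each term of the first sum is a product of derivatives of the bounded functions $\nabla\phi$ and $f$, of total order at most $n$. As the supports are bounded, its $L^2$ norm is at most $C(\mathcal E_n^{1/2}+\|f\|_{H^n(\mathsf H)})$. The bound on $\mu$ follows in the same way from $|\nabla^n\mu|\le C\sum_{j=0}^n\Phi_j|\nabla_x^{n-j}f|_{\mathsf H}$.

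In the second sum, $\Phi_1\le A$. For $2\le j\le n$ we have $\|\Phi_j\|_{2n/(j-1)}\le C\mathcal E_n^{1/2}$ and $H^{j-1}(\mathbb R^3)\subset L^{2n/(n-j+1)}$. So the second sum has $L^2$ norm at most $C\mathcal E_n^{1/2}\|f\|_{H^{n-1}(\mathsf V)}$. Integrating (2.4) in $x$ and using Grönwall's inequality gives the claim. For $n=0$ there are no commutators. ∎

### 2.2. Uniqueness and local existence

For $i=1,2$, let $f_i$ solve the linear equation with potential $\phi_i$, and let $\Box\tilde\phi_i=-\mu[f_i,\phi_i]$. Assume that all these functions are regular, and that the data of $(f_1,\tilde\phi_1)$ and $(f_2,\tilde\phi_2)$ agree on the ball $B(x_0,t_0)$. Set

$$
\mathcal N[u](t)=\int_{B(x_0,t_0-t)}(u^2+|\partial u|^2)\,dx.
$$

The difference $g=f_1-f_2$ satisfies (2.4) for the potential $\phi_1$, with

$$
h_1=-\nabla_x\cdot\big((v_1-v_2)f_2\big),\qquad h_2=-(F_1-F_2)f_2+\sigma(m_1^2D_1-m_2^2D_2)\nabla_pf_2.
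$$

Thus $|h_1|_{\mathsf H}+|h_2|_*\le C(|\phi_1-\phi_2|+|\nabla(\phi_1-\phi_2)|)$. Also $|\mu_1-\mu_2|\le C(|g|_{\mathsf H}+|\phi_1-\phi_2|)$. Since $|v|<1$, we may integrate (2.4) and the energy identity for the wave equation over the cone, obtaining

$$
\int_{B(x_0,t_0-t)}|g|_{\mathsf H}^2dx+\mathcal N[\tilde\phi_1-\tilde\phi_2](t)\le C\int_0^t\mathcal N[\phi_1-\phi_2]\,ds.\tag{2.6}
$$

Taking $\tilde\phi_i=\phi_i$ proves uniqueness and the statement on cones in Theorem 2.1.

**Proposition 2.1.** *Admissible data with compact support in $x$ launch a regular solution on a maximal interval $[0,T)$. If $T<\infty$, then $|\phi|+|\partial\phi|$ is unbounded on $[0,T)\times\mathbb R^3$.*

*Proof.* Let $\phi^0$ be the free wave with the given data. Given $\phi^\ell$, let $f^\ell$ be the solution from Lemma 2.1, and solve $\Box\phi^{\ell+1}=-\mu[f^\ell,\phi^\ell]$ with the given data. The spatial supports grow at most with unit speed, and

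$$
\mathcal E_n^{\ell+1}(t)\le2\mathcal E_n(0)+2t\int_0^t\|\mu^\ell\|_{H^n}^2ds.\tag{2.7}
$$

Suppose that $\mathcal E_2^\ell(t_*)\le3\mathcal E_2(0)$ for some $t_*\le1$. Sobolev's inequality provides a constant $A$ for Lemma 2.2 which depends only on the data. Hence $\mathcal E_2^{\ell+1}(t_*)\le2\mathcal E_2(0)+Ct_*^2$. For small $t_*$ the assumed bound therefore holds for every $\ell$.

We now argue by induction on $n$. If $\mathcal F_{n-1}^\ell$ is bounded uniformly in $\ell$, then Lemma 2.2 and (2.7) give

$$
\mathcal E_n^{\ell+1}(t)\le C+C\int_0^t\mathcal E_n^\ell\,ds,
$$

so $\mathcal E_n^\ell$ and $\mathcal F_n^\ell$ are bounded uniformly in $\ell$. Lemma 2.1 then bounds all weighted derivatives of $f^\ell$, and the equations bound the time derivatives. By (2.6) and interpolation, the sequence converges to a regular solution on $[0,t_*]$.

If $T<\infty$ and $|\phi|+|\partial\phi|\le A$ on $[0,T)$, the same induction applies to the solution itself and bounds all its norms. It then has an admissible limit at $t=T$ and can be continued. ∎

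### 2.3. The Nordström equation

Let $(f,\phi)$ be any regular solution on $[0,T)$, $T\le\infty$. For fixed $(t,x)$ we write $\omega=z/|z|$ and $[w](z)=w(t-|z|,x-z)$. Then

$$
\phi=\phi_{\rm hom}-U,\qquad U(t,x)=\int_{|z|\le t}[\mu]\,\frac{dz}{4\pi|z|}\ge0,\tag{2.8}
$$

where the free wave $\phi_{\rm hom}$ satisfies $|\phi_{\rm hom}|+|\partial\phi_{\rm hom}|\le C(1+t)$ by Kirchhoff's formula. In this subsection and the next we assume that, for some $K,\beta>0$,

$$
m(t,x)\le Ke^{-\beta t}\quad\text{on }[0,T)\times\mathbb R^3.\tag{H}
$$

Constants depend on $K,\beta,\sigma$ and norms of the data, but not otherwise on $T$. Note that if $T<\infty$, then (2.8) implies (H) with $\beta=1$ and with $K$ determined by $T$ and the data.

The derivatives tangential to the light cone are measured by

$$
|\partial_\omega\phi|^2=(\partial_t\phi+\omega\cdot\nabla\phi)^2+|\omega\wedge\nabla\phi|^2.
$$

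**Lemma 2.3.** *For all $t<T$ and $x\in\mathbb R^3$,*

$$
\int_{B(x,1)}|\partial\phi(t,y)|^2dy+\int_{|z|\le t}[|\partial_\omega\phi|^2]\,dz\le C(1+t)^3.
$$

*Proof.* Taking $\chi=1$ in (2.1) gives $\int_{B(x,t_0-s)}\rho(s)\,dy\le Ct_0^3$. Taking $\chi=p^0$ and using (A.1) and (1.2) gives

$$
\partial_t\Big(\int p^0f\,dp+\tfrac12|\partial\phi|^2\Big)+\nabla\cdot\Big(\int pf\,dp-\partial_t\phi\nabla\phi\Big)=3\sigma m^2\rho.\tag{2.9}
$$

Integrate (2.9) over $\{0\le s\le t,\ |y-x|\le t_0-s\}$. The flux density through the lateral boundary is $\int(p^0-\omega\cdot p)f\,dp+\frac12|\partial_\omega\phi|^2\ge0$. By (H), the initial energy and the source contribute at most $Ct_0^3$. Now take $t_0=t+1$ and $t_0=t$. ∎

For a fixed unit vector $\omega$ put $\chi_\omega=m^2/(p^0-\omega\cdot p)$ and

$$
J^0_\omega=\int f\chi_\omega\,dp,\quad J_\omega=\int vf\chi_\omega\,dp,\quad S_\omega=\int f(\mathcal T+\mathcal Q)\chi_\omega\,dp,\quad \Xi(t)=\sup_{x,\omega}J^0_\omega(t,x).
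$$

By (2.1) and the identity $(1-v\cdot\omega)\chi_\omega=m^2/p^0$,

$$
\partial_tJ_\omega^0+\nabla\cdot J_\omega=S_\omega,\qquad J^0_\omega-\omega\cdot J_\omega=\mu.\tag{2.10}
$$

In particular $\mu\le2\Xi$. In the formula (A.3) for $(\mathcal T+\mathcal Q)\chi_\omega$ we insert

$$
\partial_t\phi+v\cdot\nabla\phi=(\partial_t\phi+\omega\cdot\nabla\phi)+(\omega\wedge v)\cdot(\omega\wedge\nabla\phi)-(1-v\cdot\omega)\,\omega\cdot\nabla\phi.
$$

Using (A.4) and $m^2/p^0\le K$, we find

$$
|S_\omega|\le C\,\Xi\,(1+|\partial_\omega\phi|)+2\mu|\nabla\phi|.\tag{2.11}
$$

**Lemma 2.4.** *Let $\Theta(t,x)=\int_{|z|\le t}[\mu|\nabla\phi|]\,|z|^{-1}dz$. Then*

$$
|\partial\phi(t,x)|\le C(1+t)+C\int_{|z|\le t}\Xi(t-|z|)\Big(\frac1{|z|^2}+\frac{1+[|\partial_\omega\phi|]}{|z|}\Big)dz+C\,\Theta(t,x).
$$

*Proof.* We have $\nabla_z[w]=-[\nabla w]-\omega[\partial_tw]$. Up to integrals over $|z|=t$ of size $Ct\,\Xi(0)$, differentiation of (2.8) therefore gives

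$$
\partial_tU=\int\frac{[\partial_t\mu]}{4\pi|z|}dz,\qquad \nabla U=-\int\frac{\omega[\partial_t\mu]}{4\pi|z|}dz-\int\frac{\omega[\mu]}{4\pi|z|^2}dz.
$$

By (2.10),

$$
[\partial_t\mu]=[S_\omega]+\nabla_z\cdot[J_\omega],
$$

where the subscript $\omega$ is held fixed when the divergence is taken. Insert this and integrate the divergence by parts. The outer boundary term is again $O(t\,\Xi(0))$, and there is no contribution from $z=0$.

The remaining terms have the form $\int\!\int[f]\,v\cdot\nabla_z(\kappa\chi_\omega/|z|)\,dp\,dz$. Here $\kappa$ is $1$ or a component of $\omega$, and $\nabla_z$ acts only on $\omega$ and $|z|$. By (A.4),

$$
|v\cdot\nabla_z\chi_\omega|=\frac{|\omega\wedge p|^2}{|z|\,p^0(p^0-\omega\cdot p)}\,\chi_\omega\le\frac{2\chi_\omega}{|z|}.
$$

So these terms are bounded by $C\int\Xi(t-|z|)|z|^{-2}dz$. The term with $S_\omega$ is estimated by (2.11). ∎

### 2.4. Uniform estimates

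The following proposition is the core of the paper.

**Proposition 2.2.** *Under (H), on $[0,T)$ and for every $k$,*

$$
f\le C_k\langle p\rangle^{-k},\qquad\mu\le Ce^{-2\beta t},\qquad\Xi\le Ce^{-\beta t},\qquad|\phi|+|\partial\phi|\le C(1+t).
$$

*Proof.* We measure the tail of $f$ by the finite, non-decreasing function

$$
\mathcal P(t)=e+\sup_{s\le t}\,\sup_{x,p}\,|p|\,f(s,x,p)^{1/3},
$$

and we set $Y(t)=\int_0^te^{-\beta s}\mathcal P^2\log\mathcal P\,ds$.

*Step 1: the field.* We have $f\le\min(\|f_{\rm in}\|_\infty,\mathcal P^3|p|^{-3})$. Integrating in polar coordinates and using (A.5),

$$
\mu\le Ce^{-2\beta t}\mathcal P^2,\qquad\Xi\le Ce^{-\beta t}\mathcal P^2\log\mathcal P.\tag{2.12}
$$

In Lemma 2.4 we estimate the term containing $\partial_\omega\phi$ by the Cauchy-Schwarz inequality and Lemma 2.3. It is at most $C(1+t)^{3/2}(\int_0^t\Xi^2ds)^{1/2}$. Hence

$$
|\partial\phi|\le C(1+t)^{3/2}\mathcal P^2\log\mathcal P+C\Theta.\tag{2.13}
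$$

*Step 2: the work along a timelike curve.* Let $R\ge e$. Let $(x(s),p(s))$, $t_1\le s\le t$, be any continuous curve with $\dot x=v$ along which $p^0\le2R$. We claim that

$$
\int_{t_1}^t(m^2|\partial_t\phi|)(s,x(s))\,ds\le C\,(Y(t)+R).\tag{2.14}
$$

By (H), the first term in (2.13) contributes at most $CY(t)$. For the second we follow [17, 6] and write

$$
\int_{t_1}^tm^2\Theta\,ds=\int_0^t\Big(\int_{\max(\tau,t_1)}^t\int_{S^2}m^2(s,x(s))\,(s-\tau)\,(\mu|\nabla\phi|)(\tau,y)\,d\omega\,ds\Big)d\tau,
$$

where $y=x(s)-(s-\tau)\omega$. For fixed $\tau$ the map $(s,\omega)\mapsto y$ is injective, because $s-\tau-|x(s)-y|$ is strictly increasing in $s$. Its Jacobian has modulus $(s-\tau)^2(1-\dot x\cdot\omega)$. Moreover $\langle y-x(t_1)\rangle\le1+2s$. By the Cauchy-Schwarz inequality, the expression in parentheses is at most

$$
\|\mu(\tau)\|_\infty\Big(\int\frac{|\nabla\phi(\tau,y)|^2}{\langle y-x(t_1)\rangle^4}dy\Big)^{1/2}\Big(\int_{t_1}^tm^4(1+2s)^4\int_{S^2}\frac{d\omega}{1-\dot x\cdot\omega}\,ds\Big)^{1/2}.
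$$

The second factor is at most $C(1+\tau)^{3/2}$ by Lemma 2.3. The third is at most $C(\log R)^{1/2}$ by (A.5) and (H). Using (2.12), we obtain

$$
\int_{t_1}^tm^2\Theta\,ds\le CZ(t)\log R,\qquad Z(t)=\int_0^te^{-\beta s}\mathcal P^2ds.
$$

Since $Z\le\mathcal P^2/\beta$, we have $(Z\log(e+Z))'\le CY'$ almost everywhere. Therefore

$$
Z\log R\le Z\log(e+Z)+R\le CY+R,
$$

which proves (2.14).

*Step 3: the tail.* Fix $(t,x,p)$, put $R=p^0(t,x,p)$ and assume $R\ge\max(e,4K)$. Along the process (2.2) let $\Gamma_r=p^0(t-r,X_r,P_r)$. By Itô's formula and (A.1),

$$
d\Gamma=\Big(-\frac{m^2\partial_t\phi}{\Gamma}+3\sigma m^2\Big)dr+dN,\qquad d\langle N\rangle=\frac{2\sigma m^2|P|^2}{\Gamma}\,dr,
$$

where $N$ is a continuous local martingale.

Let $\theta$ be the minimum of $t$ and the first exit time of $\Gamma$ from $(R/2,2R)$. For almost every path, Step 2 applies to the curve $s\mapsto(X_{t-s},P_{t-s})$ on $[t-\theta,t]$. Consequently

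$$
|\Gamma_\theta-R|\le C\Big(\frac{Y(t)}R+1\Big)+|N_\theta|,\qquad\langle N\rangle_\theta\le CR.
$$

Choose $C_0$ so large that $R^2\ge C_0(1+Y(t))$ implies both $R\ge\max(e,4K)$ and $C(Y(t)/R+1)\le R/4$. For such $R$, an exit forces $|N_\theta|\ge R/4$. By the exponential martingale inequality, this event has probability at most $2e^{-cR}$. On paths which do not exit, $|P_t|\ge R/2-K\ge R/4$. Formula (2.3) now gives

$$
f(t,x,p)\le\sup_{x',\,|p'|\ge R/4}f_{\rm in}(x',p')+2\|f_{\rm in}\|_\infty e^{-cR}.
$$

Since $R\ge|p|$, we have proved that

$$
f(t,x,p)\le C_k|p|^{-k}\qquad\text{whenever }|p|^2\ge C_0(1+Y(t)).\tag{2.15}
$$

*Step 4: conclusion.* Take $k=3$ in (2.15), and use $f\le\|f_{\rm in}\|_\infty$ for smaller momenta. This gives $\mathcal P^2\le C(1+Y)$, and hence

$$
Y'\le Ce^{-\beta t}(e+Y)\log(e+Y).
$$

Thus $Y$ and $\mathcal P$ are bounded independently of $T$. The bounds on $f$, $\mu$ and $\Xi$ follow from (2.15) and (2.12), and the bound on $\phi$ follows from (2.8). Finally, Lemma 2.4 yields

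$$
\|\partial\phi(t)\|_\infty\le C(1+t)+Ct\int_0^te^{-\beta s}\|\partial\phi(s)\|_\infty ds.
$$

Grönwall's inequality, applied to $\|\partial\phi(t)\|_\infty/(1+t)$, completes the proof. ∎

### 2.5. Global existence

Suppose first that the data have compact support in $x$. If the maximal time of existence were finite, then (H) would hold, and Proposition 2.2 would contradict Proposition 2.1. So the solution is global. Moreover, the induction in Proposition 2.1 bounds its norms on $[0,T]$ in terms of $T$, the diameter of the support and the norms of the data.

For general admissible data, fix $T$ and $x_0$. Multiply the data by $\zeta(x-x_0)$, where $\zeta\in C_c^\infty$ is non-negative and equals $1$ on $B(0,T+1)$. The corresponding solutions are bounded uniformly in $x_0$. By (2.6) they agree on the intersections of the cones $\{|x-x_0|\le T+1-t\}$. They therefore define a regular solution on $[0,T]\times\mathbb R^6$. The bounds $0\le f\le\|f_{\rm in}\|_\infty$ follow from (2.3). Theorem 2.1 is proved. ∎

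## 3. Long time limit of cosmological solutions

We consider admissible data of one of the following two types.

**(A)** As $|x|\to\infty$, the data converge pointwise to homogeneous data $(\bar f_{\rm in}(p),\bar\phi_{\rm in},\bar\psi_{\rm in})$ with $\bar f_{\rm in}\not\equiv0$.

**(B)** The data are periodic with respect to a lattice in $\mathbb R^3$, $f_{\rm in}\not\equiv0$, and the spatial mean of $\partial_t\phi$ is non-positive at some time, for instance at $t=0$.

Neither condition restricts the size of the data. Fix $0\le\zeta\in C_c^\infty(\mathbb R^3)$ with integral $1$, and define the mean density

$$
\mathcal M[f]=\lim_{R\to\infty}R^{-3}\iint\zeta(x/R)f\,dx\,dp.
$$

In both cases $\mathcal M[f_{\rm in}]$ exists and is positive. We write $\hat p=p/|p|$.

**Theorem 3.1.** *Assume (A) or (B). There are constants $\alpha,\beta,C,C_k>0$ such that*

$$
-C-\alpha t\le\phi(t,x)\le C-\beta t,\qquad f(t,x,p)\le C_k\langle p\rangle^{-k}.\tag{3.1}
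$$

*There is a $C^1$ distributional solution of $\Box\phi_\infty=0$ such that*

$$
\|(\phi-\phi_\infty)(t)\|_\infty+\|\partial(\phi-\phi_\infty)(t)\|_\infty\le C(1+t)e^{-\beta t}.\tag{3.2}
$$

*There is a bounded function $f_\infty\ge0$ such that, for every ball $B$ and $1\le q<\infty$,*

$$
f(t,x+t\hat p,p)\longrightarrow f_\infty(x,p)\quad\text{in }L^q(B\times\mathbb R^3)\quad\text{as }t\to\infty.\tag{3.3}
$$

*Moreover $\mathcal M[f_\infty]=\mathcal M[f_{\rm in}]$. In particular $f_\infty\not\equiv0$.*

By (3.1), all causal curves starting at $t=0$ have uniformly bounded proper time in the physical metric. These spacetimes thus collapse in finite proper time. We have not been able to decide whether there are non-vacuum periodic solutions for which the mean of $\partial_t\phi$ stays positive forever. They are the only non-vacuum periodic solutions not covered by the theorem.

### 3.1. Asymptotic behavior of the field

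Since $\mu\ge0$, for $t\ge t_0$ the potential lies below the free wave which has the same data at time $t_0$.

In case (B) the mean of $\mu$ is positive, so the mean of $\partial_t\phi$ equals some $-\beta<0$ at a time $t_0$. The free wave issued at $t_0$ is $-\beta t$ plus a Fourier series which is bounded uniformly in time. Hence $\phi\le C-\beta t$.

In case (A), let $(\bar f,\bar\phi)$ be the solution with the limiting data. It is homogeneous by uniqueness. We recall from [2] why $\bar\phi'(t_0)<0$ for some $t_0$. If $M$ and $E$ denote its mass and energy densities, then $E'=3\sigma Me^{2\bar\phi}$ by (2.9). The Cauchy-Schwarz inequality gives

$$
\bar\phi''\le-\frac{M^2e^{2\bar\phi}}E=-\frac M{3\sigma}(\log E)'.
$$

If $\bar\phi'\ge0$ for all times, then $E\to\infty$, and so $\bar\phi'\to-\infty$, a contradiction. We set $\bar\phi'(t_0)=-2\beta<0$.

The translates of $(f,\phi)$ by any sequence $|x_n|\to\infty$ are bounded in all norms on $[0,t_0]$. Every locally uniform limit of them is a regular solution with the homogeneous data, and therefore equals $(\bar f,\bar\phi)$. It follows that $\partial_t\phi+|\nabla\phi|\le-\beta$ at time $t_0$ outside some fixed ball. Any sphere meets this ball in a set of bounded area. Kirchhoff's formula then gives

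$$
\phi(t_0+r,x)\le\frac1{4\pi}\int_{S^2}\big(\phi+r\partial_t\phi+r\,\omega\cdot\nabla\phi\big)(t_0,x+r\omega)\,d\omega\le C-\beta r.
$$

In both cases (H) holds with $T=\infty$, and Proposition 2.2 gives (3.1).

Now define

$$
\phi_\infty=\phi+U_+,\qquad U_+(t,x)=\int_{\mathbb R^3}\mu(t+|z|,x+z)\,\frac{dz}{4\pi|z|}.
$$

Then $\Box\phi_\infty=0$ and $0\le U_+\le Ce^{-2\beta t}$. On the future cone, with $[w]=w(t+|z|,x+z)$, the identities (2.10) give $[\partial_t\mu]=[S_\omega]-\nabla_z\cdot[J_\omega]$. We can therefore repeat the proof of Lemma 2.4 on $|z|\le\ell$. The boundary terms are $O(\ell\,\Xi(t+\ell))$ and vanish as $\ell\to\infty$. The result is

$$
|\partial U_+(t,x)|\le C\int_t^\infty\Xi(s)\Big(1+(s-t)\big(1+\|\partial\phi(s)\|_\infty\big)\Big)ds\le C(1+t)e^{-\beta t}.
$$

This proves (3.2).

### 3.2. Second derivatives of the field

The constants in Lemma 2.2 degenerate as $m\to0$. To obtain strong convergence of $f$, we use instead a form of the non-resonant smoothing of Bouchut, Golse and Pallard [4].

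**Lemma 3.1.** *For all $t$ and $x_0$, $\ \|\nabla^2\phi(t)\|_{L^2(B(x_0,1))}\le C(1+t)^5$.*

*Proof.* Let $\kappa$ be a cut-off function equal to $1$ on $B(x_0,t+1)$ and supported in $B(x_0,t+2)$, with derivatives bounded independently of $t$. Let $\Box u=-\kappa\mu$ with data $\kappa(\phi_{\rm in},\psi_{\rm in})$. Then $u(t)=\phi(t)$ on $B(x_0,1)$.

Put $\tilde S_\omega=\kappa S_\omega+\nabla\kappa\cdot J_\omega$. Multiply (2.10) by $\kappa$ and take the Fourier transform in $x$. At frequency $\xi$ choose $\omega=\xi/\lambda$, where $\lambda=\pm|\xi|$. This gives

$$
(\partial_s+i\lambda)\widehat{\kappa J^0_\omega}=\widehat{\tilde S_\omega}+i\lambda\,\widehat{\kappa\mu}.
$$

Since $(\partial_s+i\lambda)(\partial_s-i\lambda)\hat u=-\widehat{\kappa\mu}$, we obtain

$$
(\partial_s+i\lambda)\Big(i\lambda(\partial_s-i\lambda)\hat u+\widehat{\kappa J^0_\omega}\Big)=\widehat{\tilde S_\omega}.
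$$

Integrate over $[0,t]$ and add the results for the two signs of $\lambda$; the terms $i\lambda(\partial_s-i\lambda)\hat u$ sum to $2|\xi|^2\hat u$. To take the supremum over $\omega$ we use $H^2(S^2)\subset L^\infty(S^2)$. Plancherel's theorem then gives

$$
\|\nabla^2u(t)\|_2\le C(1+t)^{3/2}+C\sup_{s\le t}\|\kappa J^0_\omega(s)\|_{L^2_xH^2_\omega}+C\int_0^t\|\tilde S_\omega(s)\|_{L^2_xH^2_\omega}ds.
$$

By (A.3) and (A.4), each of the first two $\omega$-derivatives costs at most a factor $Cp^0/m$. Hence $J^0_\omega$, $J_\omega$, $S_\omega$ and their $\omega$-derivatives up to order two are bounded by

$$
C(1+\|\partial\phi(s)\|_\infty)\sup_\omega\int\frac{p^0f\,dp}{1-v\cdot\omega}\le C(1+s)^2.
$$

In the last step we used (A.5), the decay of $f$ and the bound $|\log m|\le C(1+s)$. As the support of $\kappa$ has volume at most $C(1+t)^3$, the lemma follows. ∎

### 3.3. The limit of the particle density

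Let $z=(y,p)$ and $g(t,z)=f(t,y+t\hat p,p)$. Let $\Lambda$ be the $6\times3$ matrix with blocks $-t\nabla_p\hat p$ and $I$. For $p\ne0$, equation (1.1) becomes

$$
\partial_tg+b\cdot\nabla g=\nabla\cdot(\Sigma\Sigma^T\nabla g),\qquad b=(v-\hat p,0)+\Lambda F,\qquad\Sigma=\Lambda G/\sqrt2,\tag{3.4}
$$

with $\nabla\cdot b=0$. For $p$ in a compact subset of $\mathbb R^3\setminus\{0\}$, the quantities $(v-\hat p)/m^2$ and $G/m$ are smooth in $(m,p)$ up to $m=0$.

Put $\varepsilon(t)=(1+t)^4e^{-\beta t}$. Proposition 2.2 and Lemma 3.1 show that on each compact set $\mathcal K\subset\{p\ne0\}$,

$$
|\Sigma|+|\nabla\Sigma|\le C\varepsilon,\qquad|b|\le C\varepsilon^2,\qquad\|\nabla b\|_{L^1(\mathcal K)}\le C\varepsilon^2.\tag{3.5}
$$

The two pointwise bounds are uniform in $y$.

*Weak convergence.* For $\vartheta\in C_c^\infty(\{p\ne0\})$, (3.4) and (3.5) give

$$
\Big|\frac d{dt}\int g\vartheta\,dz\Big|\le C\varepsilon^2\|\vartheta\|_{W^{2,1}},\tag{3.6}
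$$

where $C$ depends only on the momentum support of $\vartheta$. Since $g$ is bounded, it has a weak-$*$ limit $f_\infty$, and $0\le f_\infty\le C_k\langle p\rangle^{-k}$.

*The mean density.* For fixed $t$, the continuity equation and $|v|,|\hat p|\le1$ give $\mathcal M[g(t)]=\mathcal M[f(t)]=\mathcal M[f_{\rm in}]$. Apply (3.6) to $\vartheta=R^{-3}\zeta(y/R)\eta(p)$, where $\eta$ is a cut-off function. These test functions are bounded in $W^{2,1}$ for $R\ge1$. By (3.1), the error caused by $\eta$ tends to zero as $\eta\uparrow1$, uniformly in $t$ and $R$. Letting $R\to\infty$, then $t\to\infty$, and then $\eta\uparrow1$, we find $\mathcal M[f_\infty]=\mathcal M[f_{\rm in}]$.

*Strong convergence.* We show that no $L^2$ norm is lost in the limit, by a commutator argument in the spirit of [10, 14]. Multiplying (3.4) by $\vartheta^2g$ and using (3.5) shows that

$$
\int_0^\infty\|\Sigma^T\nabla g\|_{L^2(\mathcal K)}^2dt<\infty\quad\text{for every }\mathcal K.\tag{3.7}
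$$

Let $h=\vartheta g$, and let $\mathcal K$ be a compact neighborhood of $\operatorname{supp}\vartheta$ in $\{p\neq0\}$. Let $j_\delta$ be an even standard mollifier with $\delta$ small. Put $h_\delta=j_\delta*h$ and $I_\delta(t)=\int hh_\delta\,dz$. Then

$$
\tfrac12I_\delta'=\int h\,b\cdot\nabla h_\delta-\int\vartheta\,\Sigma^T\nabla g\cdot\Sigma^T\nabla h_\delta+\int h_\delta\big(g\,b\cdot\nabla\vartheta-\Sigma^T\nabla\vartheta\cdot\Sigma^T\nabla g\big).
$$

By symmetry, the first integral equals

$$
\frac12\iint h(z)h(z')\,(b(z)-b(z'))\cdot\nabla j_\delta(z-z')\,dz\,dz',
$$

which is bounded by $C\|h\|_\infty^2\|\nabla b\|_{L^1(\mathcal K)}$. For the second we use

$$
\Sigma^T\nabla h_\delta=j_\delta*(\Sigma^T\nabla h)+j_\delta*(h\,\nabla\cdot\Sigma)+\int(\Sigma(z)-\Sigma(z'))^T\nabla j_\delta(z-z')h(z')\,dz',
$$

in which the last two terms are $O(\varepsilon)$. The third integral is estimated directly by (3.5). Altogether, uniformly in $\delta$,

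$$
|I_\delta'|\le\gamma(t):=C\big(\varepsilon^2+\|\Sigma^T\nabla g\|_{L^2(\mathcal K)}^2\big),
$$

and $\gamma$ is integrable by (3.7).

For fixed $\delta$, weak convergence implies $I_\delta(t)\to\int\vartheta f_\infty\;j_\delta*(\vartheta f_\infty)\,dz$ as $t\to\infty$. Integrating $I_\delta'$ over $[t,\infty)$ and then letting $\delta\to0$, we obtain

$$
\big|\,\|\vartheta g(t)\|_2^2-\|\vartheta f_\infty\|_2^2\,\big|\le\int_t^\infty\gamma\,ds\longrightarrow0.
$$

Hence $\vartheta g(t)\to\vartheta f_\infty$ strongly in $L^2$. Together with $g\le C_k\langle p\rangle^{-k}$, this gives (3.3) and completes the proof of Theorem 3.1. ∎

## 4. Long time behavior of isolated systems

The collisionless system has static solutions of finite mass [5]. Our last result shows that with diffusion no part of an isolated system can remain at bounded momenta.

**Theorem 4.1.** *Let the data be admissible and vanish for $|x|\ge L$. Then for $T\ge2$ and $R\ge1$,*

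$$
\int_0^T\!\!\int\mu\,dx\,dt\le C\log T,\qquad\frac1T\int_0^T\!\!\iint_{|p|\le R}f\,dp\,dx\,dt\le C\,\frac{R^{3/2}\log T}{T^{1/2}}.\tag{4.1}
$$

*In particular, for every $a<1/3$ the time average over $[0,T]$ of the mass with $|p|\le T^a$ tends to zero.*

*Proof.* The mass $M=\iint f\,dx\,dp$ is conserved, and $f$ vanishes for $|x|\ge L+t$. The free wave $\phi_{\rm hom}$ is bounded, so $m\le C$. By (2.9), $\iint|p|f\,dx\,dp\le C(1+t)$.

We first bound the entropy. Use $-f\log f\le fw+e^{-w}$ on the support of $f$, with $w=|p|/(1+t)+6\log(1+t)$. This gives

$$
-\iint f\log f\,dx\,dp\le C\log(2+t).\tag{4.2}
$$

Next we bound the entropy production from below by the spectral gap of hyperbolic space [15]. In our variables it reads

$$
\int\frac{h^2}{p^0}\,dp\le\int D\nabla h\cdot\nabla h\,dp\tag{4.3}
$$

for rapidly decaying $h$. To verify this, let $V=D\nabla_p\log(p^0-\omega\cdot p)$. By (A.2), $\nabla_p\cdot V=2/p^0$ and $D^{-1}V\cdot V=1/p^0$. Thus $\int h^2/p^0\,dp=-\int h\,V\cdot\nabla h\,dp$, and (4.3) follows from the Cauchy-Schwarz inequality.

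With $h=\sqrt{f+\delta}-\sqrt\delta$, equation (1.1) and (4.3) give

$$
\frac d{dt}\iint\big((f+\delta)\log(f+\delta)-\delta\log\delta\big)=-4\sigma\iint m^2D\nabla_ph\cdot\nabla_ph\le-4\sigma\iint\frac{m^2h^2}{p^0}.
$$

Integrate in time and let $\delta\to0$. The integrand on the left is dominated by $C\sqrt f$, and $h^2\uparrow f$. Together with (4.2), this proves the first bound in (4.1).

It remains to exclude that slow particles accumulate where $m$ is small. Let $\rho_R=\int_{|p|\le R}f\,dp$, and let $U$ be as in (2.8). Where $U\le1$ we have $m\ge c>0$, and therefore $\rho_R\le CR\mu$. Hence $\rho_R\le CR\mu+\rho_RU$ everywhere. By Fubini's theorem,

$$
\int_0^T\!\!\int\rho_RU\,dx\,dt=\int_0^T\!\!\int\mu(s,y)\Big(\int_{|z|\le T-s}\rho_R(s+|z|,y+z)\,\frac{dz}{4\pi|z|}\Big)dy\,ds.\tag{4.4}
$$

Let $k(z)=\int(1-v\cdot\omega)f(s+|z|,y+z,p)\,dp$, with $\omega=z/|z|$. This is the flux of mass into the future cone of $(s,y)$, so $\int k\,dz\le M$. For $\lambda>0$, the set $\{|p|\le R:\ 1-v\cdot\omega<\lambda\}$ has measure at most $CR^3\lambda$. On the cone we thus have $\rho_R\le k/\lambda+CR^3\lambda$. Optimizing in $\lambda$ gives $\rho_R\le CR^{3/2}k^{1/2}$.

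By the Cauchy-Schwarz inequality, the inner integral in (4.4) is at most $CR^{3/2}(MT)^{1/2}$. Therefore

$$
\int_0^T\!\!\int\rho_R\,dx\,dt\le C\big(R+R^{3/2}T^{1/2}\big)\int_0^T\!\!\int\mu\,dx\,dt,
$$

and the second bound in (4.1) follows from the first. ∎

## Appendix: Properties of the diffusion matrix

Direct computation gives

$$
Dv=p,\qquad\nabla_p\cdot D=3v,\qquad\mathcal Qp^0=3\sigma m^2,\qquad\mathcal Tp^0=\frac{m^2\partial_t\phi}{p^0}.\tag{A.1}
$$

Fix a unit vector $\omega$ and let $d=p^0-\omega\cdot p$. Then $D\nabla_pd=p-D\omega$, whence

$$
\nabla_p\cdot(D\nabla_pd)=\frac{3d}{p^0},\qquad D\nabla_pd\cdot\nabla_pd=\frac{d^2}{p^0},\qquad\mathcal Td=\frac{m^2}{p^0}(\partial_t\phi+\omega\cdot\nabla\phi).\tag{A.2}
$$

It follows that $\mathcal Q(1/d)=-\sigma m^2/(p^0d)$. For $\chi_\omega=m^2/d$ we therefore have

$$
(\mathcal T+\mathcal Q)\chi_\omega=\chi_\omega\Big(2(\partial_t\phi+v\cdot\nabla\phi)-\frac{m^2}{p^0d}(\partial_t\phi+\omega\cdot\nabla\phi)-\frac{\sigma m^2}{p^0}\Big).\tag{A.3}
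$$

The identity $m^2+|\omega\wedge p|^2=d(2p^0-d)$ gives

$$
m^2+|\omega\wedge p|^2\le2p^0d,\qquad\frac{|\nabla_\omega d|}d\le\frac{2p^0}m,\qquad\frac{|\nabla_\omega^2d|}d\le C\Big(\frac{p^0}m\Big)^2,\tag{A.4}
$$

where $\nabla_\omega$ is the gradient on $S^2$. For $m\le K$,

$$
\int_{S^2}\frac{d\omega}{1-v\cdot\omega}=\frac{4\pi}{|v|}\log\frac{p^0+|p|}m\le C\Big(1+\log\frac{p^0}m\Big)\le\frac{C_K}m\log(2+|p|).\tag{A.5}
$$

The square root of $2\sigma m^2D$ is, as in [2],

$$
G=\frac{\sqrt{2\sigma}\,m}{\sqrt{p^0}}\Big(mI+\frac{p\otimes p}{m+p^0}\Big).\tag{A.6}
$$

Finally, suppose that $|\phi|\le A$. For each $j\ge0$, the matrix $\partial_\phi^j(m^2D)$ is a combination of $I$ and $p\otimes p$ with coefficients of size $O(\langle p\rangle^{-1})$. Consequently, with constants depending on $A$ and $j$,

$$
\begin{gathered}
m^2D\ge cD_0\ge c\langle p\rangle^{-1}I,\qquad|\partial_\phi^j(m^2D)\,\xi\cdot\eta|\le C(D_0\xi\cdot\xi)^{1/2}(D_0\eta\cdot\eta)^{1/2},\\
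|\partial_\phi^jv|\le C,\qquad|\partial_\phi^j(m^2/p^0)|\le C\langle p\rangle^{-1}.
\end{gathered}\tag{A.7}
$$
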